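\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\vc}{\mathrm{vc}}

\title{Budgeted Learning Beyond the LP Barrier:\\ A $1/2$-Approximate Index Policy, and APX-Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In budgeted learning one explores independent arms with martingale rewards under a hard budget, and then selects one arm. Guha and Munagala gave a $1/4$-approximation by LP rounding. The best known ratio is $(1-e^{-2})/2\approx0.4323$, due to Guha (2026), who also showed that this is the exact integrality gap of the LP. We replace the LP by a sample-path upper bound and show that a deterministic index policy achieves ratio $1/2$. With $\alpha$ times the budget it achieves $\alpha/(1+\alpha)$. If every switch between arms has a cost, we achieve $0.44$ with a policy that never revisits an arm. For costs written in binary, each ratio decreases by an arbitrarily small $\varepsilon$. We also prove that the problem is APX-hard, even with unit costs. APX-hardness was conjectured by Guha and Munagala.
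\end{abstract}

\section{Introduction}

\paragraph{The problem.} We use the model of Guha and Munagala \cite{GM08}. There are $n$ independent arms. Arm $i$ is an explicitly given finite acyclic Markov chain with a given initial state. Playing it in a non-leaf state $u$ costs $c_u\ge0$ and moves it to state $v$ with probability $p_{uv}$. If the previous play was not of arm $i$, a \emph{switching cost} $h_i\ge0$ is also paid. Every state has a reward $r_u\ge0$, and $r_u=\sum_vp_{uv}r_v$ at non-leaf states. All data are rational.

A policy plays arms adaptively, then selects one arm and receives the reward of its current state. Its \emph{value} is its expected reward. It has \emph{budget} $C$ if it spends at most $C$ on every run. Let $\OPT(C)$ be the largest value of a policy with budget $C>0$. A policy is \emph{sequential} if it fixes an order of the arms in advance and never returns to an earlier arm.

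\paragraph{Previous results.} The problem goes back to Madani, Lizotte and Greiner \cite{MLG}. The main theorem of \cite{GM08} gives a sequential policy of value $\OPT(C)/4$. That paper also obtains ratio $\frac{\alpha}{2(1+\alpha)}$ with budget $\alpha C$, for $\alpha\ge1$, and conjectures that the problem is APX-hard. Guha and Munagala later improved the ratio to $1/3-\varepsilon$ \cite{GM13}. Ma \cite{Ma} obtained $4/27$ without the martingale assumption.

The best ratio we know of is $(1-e^{-2})/2\approx0.4323$, due to Guha \cite{G26}. It is stated for unit costs. The policy is sequential, so we treat it as the bound to beat with switching costs too. Guha also gives instances on which $\OPT$ tends to $(1-e^{-2})/2$ times the value of the LP of \cite{GM08}. Hence no better ratio can be proved against that LP.

\paragraph{New results.}

\begin{theorem}\label{thm:main}
Suppose there are no switching costs.
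\begin{enumerate}
\item[(a)] Let the costs be positive integers. For every integer $B\ge1$ there is a deterministic index policy with budget $B$, computable in time polynomial in $B$ and the input size, whose value is at least
\[
\frac{B}{B+C}\,\OPT(C)\qquad\text{for every }C>0.
\]
In particular, its value is at least $\OPT(B)/2$.
\item[(b)] For arbitrary costs and rational $\alpha,\varepsilon>0$, a policy with budget $\alpha C$ and value at least $(\frac{\alpha}{1+\alpha}-\varepsilon)\OPT(C)$ is computable in time polynomial in $1/\varepsilon$ and the input size. For $\alpha=1$ the ratio is $1/2-\varepsilon$.
\end{enumerate}
\end{theorem}

With unit costs we may assume that the budget is at most the number of states, so (a) gives ratio $1/2$ in polynomial time. The bicriteria ratio $\alpha/(1+\alpha)$ is twice that of \cite{GM08}, and it tends to $1$.

\begin{theorem}\label{thm:seq}
For arbitrary play costs and switching costs, a randomized sequential policy with budget $C$ and value at least $(0.44-\varepsilon)\OPT(C)$ is computable in time polynomial in $1/\varepsilon$ and the input size.
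\end{theorem}

\begin{theorem}\label{thm:hard}
There is a constant $\varepsilon_0>0$ such that approximating $\OPT(C)$ within a factor $1-\varepsilon_0$ is NP-hard, even with unit costs and no switching costs. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no policy that is computed and executed in randomized polynomial time has value at least $(1-\varepsilon_0)\OPT(C)$ on all such instances.
\end{theorem}

\paragraph{Scope.} Theorem~\ref{thm:seq} passes the LP barrier in the full model and policy class of the main theorem of \cite{GM08}. We do not prove ratio $1/2$ with switching costs. Our upper bound uses the martingale identity, whereas Guha's $0.4323$ also holds for supermartingales. Guha further obtains $1-1/e-o(1)$ for bounded exchangeable observations in a large-budget regime, and we do not improve that special case. Our hard instances are general martingale arms, not Beta--Bernoulli arms.

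\paragraph{The idea.} By the martingale property, selecting an arm is worth the same as playing it until it has been played $B$ times and then selecting it. We therefore view each arm as a job of length exactly $B$ that pays its reward on completion. Selection is no longer a separate action, and the Gittins index \cite{Git} applies. We analyze it with Weber's prevailing charges \cite{Web}. The optimum earns at most the $B+C$ largest charges, and the index policy earns at least the $B$ largest.

The observation that an interrupted arm can be selected without loss is from \cite{GM08}. A different ratio index for this problem was proposed by Goel, Khanna and Null \cite{GKN}; according to \cite{G26}, its arXiv version was withdrawn. Gittins indices have also been used for a different evaluation objective, in which completion is required \cite{XHC}.

\section{Reduction to unit costs}\label{sec:unit}

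In the \emph{unit model}, every play costs $1$, switching is free, and leaves are absorbing states that can be played without effect. We will prove the following two statements in this model, for each integer $B\ge1$.
\begin{enumerate}
\item[(U1)] An index policy with budget $B$ has value at least $\frac B{B+C}\OPT(C)$ for all $C>0$.
\item[(U2)] A sequential policy with budget $B$ has value at least $0.44\,\frac BC\OPT(C)$ for all $C\ge B$.
\end{enumerate}
Both policies are computed from the first $B$ steps of each chain, in time polynomial in $B$ and the size of that part of the instance. We first show that these statements imply Theorems~\ref{thm:main} and~\ref{thm:seq}.

\paragraph{Integer costs.} Suppose that $c_u\ge1$ and $h_i\ge0$ are integers. Replace a play of cost $c_u$ by $c_u$ unit steps, of which only the last makes the random transition. Put $h_i$ further uninformative steps before the initial state of arm $i$. Uninformative steps do not change the reward. This does not decrease the optimum.

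Conversely, a policy for the resulting unit instance can be run on the original instance, by making each real play when its last unit step is made. The value is the same. The cost is no larger if all $h_i=0$, or if the policy is sequential. So (U1) gives Theorem~\ref{thm:main}(a).

\paragraph{Arbitrary costs.} Let $M$ be the total number of states, $B=\lceil2M/\varepsilon\rceil$ and $\delta=\alpha C/B$. Use the rounded costs $\lfloor c_u/\delta\rfloor+1$ and $\lceil h_i/\delta\rceil$. A run of rounded cost at most $B$ has true cost at most $\alpha C$. Every run has at most $M$ plays, so a run of true cost at most $C$ has rounded cost at most
\[
C'=B/\alpha+2M\le B(1/\alpha+\varepsilon).
\]
Applying (U1) with benchmark budget $C'$ gives ratio at least $1/(1+1/\alpha+\varepsilon)\ge\frac\alpha{1+\alpha}-\varepsilon$. This is Theorem~\ref{thm:main}(b). Applying (U2) with $\alpha=1$ gives ratio at least $0.44/(1+\varepsilon)$, which proves Theorem~\ref{thm:seq}.

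\paragraph{Notation.} Sections~\ref{sec:index} and~\ref{sec:seq} use the unit model. Sample the trajectory $U_i(0),U_i(1),\dots$ of each arm in advance, independently across arms. Plays reveal it one step at a time. Write $R_i(t)=r_{U_i(t)}$.

We use two forms of optional stopping, for policies with a bounded number of plays. First, playing the selected arm further does not change its expected reward. Second, suppose each $M_i$ is a martingale for the history of arm $i$, with $M_i(0)=0$. If the policy plays arm $i$ a total of $N_i$ times, then $\E\sum_iM_i(N_i)=0$. Both hold because every play changes the quantity in question by an increment of conditional mean zero.

\section{The index policy}\label{sec:index}

\subsection{Indices and charges}

Fix $B$. For a price $\theta\ge0$, a state $u$, and $0\le t<B$, define
\[
Q_\theta(u,B)=r_u,\qquad
K_\theta(u,t)=-\theta+\sum_vp_{uv}Q_\theta(v,t+1),\qquad
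Q_\theta(u,t)=\max\{0,K_\theta(u,t)\}.
\]
Thus $Q_\theta(u,t)$ is the value of a one-arm game in which $t$ plays have been made, each further play costs $\theta$, quitting is free, and the reward is paid only after play $B$.

By backward induction, $Q_\theta$ is continuous and nonincreasing in $\theta$. So $K_\theta(u,t)$ is continuous and strictly decreasing in $\theta$. It is nonnegative at $\theta=0$ and tends to $-\infty$. Its unique zero $\gamma(u,t)\ge0$ is the \emph{index} of $(u,t)$.

The index is computable in polynomial time. It is the least $\theta\ge0$ for which the following linear system in the variables $q(v,s)$, $t\le s\le B$, is feasible:
\[
q\ge0,\qquad q(u,t)=0,\qquad q(v,B)=r_v,\qquad q(v,s)\ge-\theta+\sum_wp_{vw}q(w,s+1)\quad(s<B).
\]

\begin{center}
\fbox{\parbox{0.9\textwidth}{\textbf{Index policy.} Repeat $B$ times: play an arm with the largest index $\gamma(U_i(t_i),t_i)$, where $t_i$ is the number of times arm $i$ has been played. Break ties arbitrarily. Then select the arm played last.}}
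\end{center}

Selecting the arm with the largest final reward instead can only help.

The \emph{charge} of the $k$th play of arm $i$ is
\[
g_i(k)=\min_{0\le s<k}\gamma(U_i(s),s)\quad(1\le k\le B),\qquad g_i(k)=0\quad(k>B).
\]
Charges are nonnegative and nonincreasing in $k$, and $g_i(k)$ is known after $k-1$ plays. They depend only on the trajectory of arm $i$, not on the policy. Let $G_i(t)=\sum_{k\le t}g_i(k)$, and define
\[
W_i(0)=0,\qquad W_i(t)=Q_{g_i(t)}(U_i(t),t)\quad(0<t<B),\qquad W_i(t)=R_i(t)\quad(t\ge B).
\]
Call arm $i$ \emph{settled} after $t<B$ plays if $t=0$ or $\gamma(U_i(t),t)\le g_i(t)$.

\begin{lemma}\label{lem:charge}
\begin{enumerate}
\item[(i)] If arm $i$ is settled after $t$ plays, then $W_i(t)=0$ and $g_i(t+1)=\gamma(U_i(t),t)$.
\item[(ii)] $W_i-G_i$ is a martingale starting at $0$.
\item[(iii)] $0\le W_i(t)\le R_i(t)$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
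Part (i) follows from the definitions, since $Q_\theta(u,t)=0$ for $\theta\ge\gamma(u,t)$.

For (ii), let $t<B$. Condition on the trajectory up to step $t$, and put $u=U_i(t)$ and $\theta=g_i(t+1)$. The conditional mean of $W_i(t+1)-g_i(t+1)$ is $K_\theta(u,t)$. If the arm is settled, then $\theta=\gamma(u,t)$, so $K_\theta(u,t)=0=W_i(t)$. Otherwise $\theta=g_i(t)<\gamma(u,t)$, so $K_\theta(u,t)=Q_\theta(u,t)=W_i(t)$. For $t\ge B$, the process $G_i$ is constant and $W_i=R_i$ is a martingale.

For (iii), nonnegativity is clear, as is the case $t\ge B$. By (ii), $W_i$ is a submartingale. It equals the martingale $R_i$ at time $B$, so it is at most $R_i$ before time $B$.
\end{proof}

By (ii), every policy with bounded play counts $N_i$ satisfies
\begin{equation}\label{eq:fair}
\E\sum_iW_i(N_i)=\E\sum_iG_i(N_i).
\end{equation}
Let $\Top(m)$ be the sum of the $m$ largest charges in the family $(g_i(k))_{i\le n,\,k\ge1}$. This is a random variable determined by the trajectories.

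\subsection{An upper bound on the optimum}

\begin{lemma}\label{lem:upper}
Suppose a policy with budget $C$ plays each arm $i$ a total of $N_i$ times and selects arm $I$. Its value is at most
\[
\E\Big[G_I(B)+\sum_{j\ne I}G_j(N_j)\Big]\le\E\,\Top(B+\lfloor C\rfloor).
\]
\end{lemma}

\begin{proof}
Extend the policy by playing arm $I$ until it has been played at least $B$ times. The new counts are $N'_I=\max\{N_I,B\}$ and $N'_j=N_j$ for $j\ne I$. Then
\[
\E R_I(N_I)=\E R_I(N'_I)=\E W_I(N'_I)\le\E\sum_iW_i(N'_i)=\E\sum_iG_i(N'_i).
\]
The four steps use optional stopping, $N'_I\ge B$, $W_i\ge0$, and \eqref{eq:fair}. Since $G_I(N'_I)=G_I(B)$, the last sum is the one in the statement. It consists of at most $B+\lfloor C\rfloor$ charges.
\end{proof}

\subsection{A lower bound for the index policy}

\begin{lemma}\label{lem:lower}
The index policy has value at least $\E\,\Top(B)$.
\end{lemma}

\begin{proof}
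Before each of the $B$ plays, every arm has been played fewer than $B$ times, so all indices are defined. We prove the following invariant. \emph{Just after a play of arm $i$ with charge $g$, every other arm is settled and has index at most $g$.}

This holds after the first play, whose charge is the largest initial index. Suppose it holds now, and write $\gamma_j$ for the current indices.
\begin{itemize}
\item If the policy plays $i$ again, the new charge is $\min\{g,\gamma_i\}$. Both $g$ and $\gamma_i$ are at least every other index, so the invariant persists.
\item If it plays $j\ne i$, then $\gamma_i\le\gamma_j\le g$, so arm $i$ is settled. Arm $j$ was settled, so the new charge is $\gamma_j$, the largest index. Again the invariant persists.
\end{itemize}

The next charge of a settled arm equals its index. So each play has a charge at least as large as the next charge of every other arm. Since each arm's charges are nonincreasing, the $B$ plays collect the $B$ largest charges. That is, $\sum_iG_i(N_i)=\Top(B)$.

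At the end, all arms other than the last arm $I$ are settled. By Lemma~\ref{lem:charge} and \eqref{eq:fair},
\[
\E R_I(N_I)\ge\E W_I(N_I)=\E\sum_iW_i(N_i)=\E\,\Top(B).\qedhere
\]
\end{proof}

The average of the $m$ largest charges is nonincreasing in $m$. Hence $\Top(B+\lfloor C\rfloor)\le\frac{B+C}{B}\Top(B)$ on every sample path. Lemmas~\ref{lem:upper} and~\ref{lem:lower} now give (U1), and so Theorem~\ref{thm:main}.

\paragraph{The ratio $1/2$ is tight for this policy.} Let $B=C$, and let $\delta>0$ be small. Arm 1 has constant reward $1+\delta$. Arm 2 reveals nothing until its $C$th play, when its reward becomes $1/\delta$ with probability $\delta$ and $0$ otherwise. The index policy plays only arm 1 and earns $1+\delta$. Playing arm 2 and then selecting the better arm earns $2-\delta^2$.

\section{Sequential policies and switching costs}\label{sec:seq}

We now prove (U2), using the same charges. By adding arms of reward zero, assume $n\ge3$. For $y\ge0$ define
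\[
L_i(y)=\frac1B\,\#\{1\le k\le B:\ Bg_i(k)\ge y\},\qquad \ell_i(y)=\E L_i(y),
\]
\[
\ell(y)=\sum_i\ell_i(y),\qquad \pi(y)=1-\prod_i(1-\ell_i(y)).
\]
Each $\ell_i$ is a nonincreasing step function that starts at $1$ and ends at $0$. It is computable by dynamic programming over triples (state, number of plays, current charge), because every charge is one of the polynomially many indices.

\subsection{A level-by-level upper bound}

\begin{lemma}\label{lem:level}
Let $\Gamma=\int_0^\infty\min\{\ell(y),2\pi(y)\}\,dy$. Then $\OPT(C)\le\frac CB\,\Gamma$ for all $C\ge B$.
\end{lemma}

\begin{proof}
Every charge satisfies $g=\frac1B\int_0^\infty\one[Bg\ge y]\,dy$. So, in the notation of Lemma~\ref{lem:upper},
\[
G_I(B)+\sum_{j\ne I}G_j(N_j)\le\int_0^\infty\big(x+\min\{C/B,s\}\big)\,dy\le\frac CB\int_0^\infty\big(x+\min\{1,s\}\big)\,dy,
\]
where $x=L_I(y)\in[0,1]$ and $s=\sum_{j\ne I}L_j(y)$. The last integrand is at most $\sum_jL_j(y)$, which has mean $\ell(y)$. It also satisfies
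\[
x+\min\{1,s\}\le2-2(1-x)e^{-s}\le2-2\prod_j(1-L_j(y)).
\]
The first inequality is linear in $x$. It is clear at $x=1$, and at $x=0$ it follows from concavity of $1-e^{-s}$ and $2(1-1/e)>1$. By independence, the right side has mean $2\pi(y)$.
\end{proof}

\subsection{A family of sequential policies}

For $q\in[0,1]$ let $f_i(q)=\int_0^\infty\min\{q,\ell_i(y)\}\,dy$. The next lemma uses the greedy order of \cite{GM08} and the prefix estimate of \cite{G26}.

\begin{lemma}\label{lem:seq}
Let $q\in[0,1]^n$ and $d_i=f_i(q_i)/q_i$, with $d_i=0$ if $q_i=0$. Let $\xi_i$ be independent Bernoulli variables with means $q_i$. There is a sequential policy $\mathcal P(q)$ with budget $B$ and value at least $\E\max_id_i\xi_i$.
\end{lemma}

\begin{proof}
We first construct, for each arm, a randomized stopping time $\tau_i\le B$ with
\begin{equation}\label{eq:rule}
\E\tau_i=Bq_i,\qquad \E W_i(\tau_i)=f_i(q_i),\qquad W_i(\tau_i)=0\ \text{ whenever }\tau_i<B.
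\end{equation}
Suppose $q_i=\ell_i(\theta)$ for some $\theta$. Take $\tau_i=BL_i(\theta)$. This rule plays, up to $B$ times, while the next charge is at least $\theta/B$. If it stops before $B$ plays, the arm is settled. Also
\[
\E W_i(\tau_i)=\E G_i(\tau_i)=\int_0^\infty\ell_i(\max\{y,\theta\})\,dy=f_i(q_i).
\]
So \eqref{eq:rule} holds. The function $f_i$ is linear between consecutive values of $\ell_i$. For any other $q_i$ we therefore randomize between the two adjacent rules, independently across arms.

Renumber the arms so that $d_1\ge\dots\ge d_n$. The policy $\mathcal P(q)$ runs the rules in this order until it has made $B$ plays or finished all the rules. It selects the last arm reached. This is the largest $I$ with $\sum_{j<I}\tau_j<B$.

Let $\rho_i=\Pr[I\ge i]$. The event $I\ge i$ depends only on earlier arms. Finishing the rule of arm $I$ would not change the expected reward. For $i<I$ we have $\tau_i<B$, so $W_i(\tau_i)=0$. Hence the value is
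\[
\E R_I(\tau_I)\ge\E W_I(\tau_I)=\E\sum_{i\le I}W_i(\tau_i)=\sum_i\rho_iq_id_i.
\]
For every $k$,
\[
\sum_{i\le k}\rho_iq_i=\E\sum_{i\le\min\{k,I\}}\frac{\tau_i}B\ \ge\ \E\min\Big\{1,\sum_{i\le k}\frac{\tau_i}B\Big\}\ \ge\ 1-\E\prod_{i\le k}\Big(1-\frac{\tau_i}B\Big)=1-\prod_{i\le k}(1-q_i).
\]
Multiply by $d_k-d_{k+1}\ge0$, where $d_{n+1}=0$, and sum over $k$. The left side becomes $\sum_i\rho_iq_id_i$ and the right side becomes $\E\max_id_i\xi_i$.
\end{proof}

We also use a standard estimate. For any $d_i\ge0$ and independent Bernoulli variables $\xi_i$ whose means $w_i$ sum to $x>0$,
\begin{equation}\label{eq:cover}
\E\max_id_i\xi_i=\int_0^\infty\Big(1-\prod_{i:\,d_i\ge y}(1-w_i)\Big)dy\ \ge\ \frac{1-e^{-x}}x\sum_iw_id_i.
\end{equation}
The inequality follows from $1-w\le e^{-w}$ and concavity of $1-e^{-t}$.

\subsection{Choosing the vector $q$}

The vectors $(\ell_i(y))_i$, for $y\ge0$, form a finite chain from $(0,\dots,0)$ to $(1,\dots,1)$ in the coordinatewise order. Join consecutive vectors by segments. Let $p(\lambda)$ be the point of this path whose coordinates sum to $\lambda$. It is comparable with every vector $(\ell_i(y))_i$, so
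\[
F(\lambda):=\sum_if_i(p_i(\lambda))=\int_0^\infty\min\{\lambda,\ell(y)\}\,dy.
\]
Put $p=p(2)$ and $z=\prod_i(1-p_i)$. In each of two cases we find a policy of value at least $0.44\,\Gamma$. By Lemma~\ref{lem:level}, this proves (U2).

\paragraph{Case 1: $z\le0.12$.} Use $\mathcal P(p)$. We claim that every set $S$ of arms, with $x=\sum_{i\in S}p_i$, satisfies
\[
1-\prod_{i\in S}(1-p_i)\ge0.44\,x.
\]
If $x\le1.5$, the left side is at least $1-e^{-x}\ge x/2$. Otherwise let $t=2-x<1/2$. Then $\prod_{i\notin S}(1-p_i)\ge1-t$, so
\[
1-\prod_{i\in S}(1-p_i)\ge1-\frac{0.12}{1-t}\ge0.88-0.24\,t\ge0.44\,x.
\]
This proves the claim. By Lemma~\ref{lem:seq} and the identity in \eqref{eq:cover}, the value is at least $0.44\,F(2)\ge0.44\,\Gamma$.

\paragraph{Case 2: $z>0.12$.} We first sharpen the bound on $\Gamma$. Let $\kappa(x)=-\ln(1-x)-x=\sum_{k\ge2}x^k/k$. Then
\begin{equation}\label{eq:kappa}
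\sum_i\kappa(p_i)=-\ln z-2<0.1203.
\end{equation}
Since $\kappa(0.42)>0.124$, every $p_i$ is less than $0.42$.

If $\ell(y)\le2$, then $\ell_i(y)\le p_i$ for all $i$, so $2\pi(y)\le2(1-z)\le1.76$. If $\ell(y)=2+t$ with $0\le t\le0.58$, then $\ell_i(y)\ge p_i$ for all $i$, and
\[
1-\pi(y)=z\prod_i\Big(1-\frac{\ell_i(y)-p_i}{1-p_i}\Big)\ge0.12\Big(1-\frac t{0.58}\Big).
\]
In that range, therefore, $2\pi(y)\le1.76+0.24\,t/0.58$.

Let $\psi$ be the piecewise linear function through $(0,0)$, $(1.76,1.76)$ and $(2.58,2)$ that equals $2$ after $2.58$. The bounds above, together with $\pi\le1$, give $\min\{\ell(y),2\pi(y)\}\le\psi(\ell(y))$. Thus
\begin{equation}\label{eq:psi}
\Gamma\le\int_0^\infty\psi(\ell(y))\,dy.
\end{equation}

The policy uses two thresholds, an idea familiar from prophet secretary problems \cite{EHLM}. Let $a=p(1.76)$, $b=p(2.58)$ and $s=0.45$. Independently for each arm, set $q_i=a_i$ with probability $s$ and $q_i=b_i$ otherwise. Then run $\mathcal P(q)$.

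By Lemma~\ref{lem:seq}, the value is at least $\E\max_iY_i$, where the $Y_i$ are independent and
\[
Y_i=\begin{cases}
f_i(a_i)/a_i&\text{with probability }sa_i\quad\text{(an $a$-success)},\\
f_i(b_i)/b_i&\text{with probability }(1-s)b_i\quad\text{(a $b$-success)},\\
0&\text{otherwise.}
\end{cases}
\]
We bound the maximum from below by the best $a$-success if there is one, and by the best $b$-success otherwise. By \eqref{eq:cover}, the $a$-successes contribute at least
\[
(1-e^{-0.792})\,\frac{F(1.76)}{1.76}\ge0.547\,\frac{F(1.76)}{1.76}.
\]
Since $\kappa(sa_i)\le s^2\kappa(p_i)$, inequality \eqref{eq:kappa} shows that the probability of no $a$-success is
\[
\prod_i(1-sa_i)\ge\exp(-0.792-0.45^2\cdot0.1203)\ge0.442.
\]
Conditional on this event, the $b$-successes are independent, with probabilities at least $(1-s)b_i$. By monotonicity and \eqref{eq:cover}, they contribute at least
\[
0.442\,(1-e^{-1.419})\,\frac{F(2.58)}{2.58}\ge0.335\,\frac{F(2.58)}{2.58}.
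\]
So the value is at least $\int_0^\infty\chi(\ell(y))\,dy$, where
\[
\chi(x)=0.547\min\{x/1.76,\,1\}+0.335\min\{x/2.58,\,1\}.
\]
The functions $\chi$ and $\psi$ vanish at $0$, have the same breakpoints, and are constant after $2.58$. At the breakpoints,
\[
\chi(1.76)>0.775>0.44\cdot1.76,\qquad\chi(2.58)=0.882>0.44\cdot2.
\]
Hence $\chi\ge0.44\,\psi$. By \eqref{eq:psi}, the value is at least $0.44\,\Gamma$. This proves (U2) and Theorem~\ref{thm:seq}.

\section{APX-hardness}

We reduce from vertex cover in cubic graphs. Write $\vc$ for the size of a minimum vertex cover. There is a rational constant $\eta\in(0,1)$ such that, given a cubic graph on $n$ vertices and a number $k$, it is NP-hard to distinguish $\vc\le k$ from $\vc\ge k+\eta n$ \cite{BK}.

\subsection{Additive prizes}

A \emph{prize game} has $J\ge2$ independent arms, each an acyclic Markov chain with unit play costs. Transitions may pay nonnegative prizes, which total at most $4$ along any path of one arm. Let $A$ be the largest expected sum of prizes obtainable with at most $C$ plays.

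\begin{lemma}\label{lem:prize}
From a prize game one can construct, in polynomial time, a budgeted learning instance with unit costs, no switching costs, and rewards at most $J^3$, such that
\[
4+A-24/J\le\OPT(C)\le4+A.
\]
\end{lemma}

\begin{proof}
Let $\delta=J^{-3}$. Redirect each transition with prize $w$, with conditional probability $\delta w$, to a new \emph{jackpot} leaf of reward $1/\delta$. Give all other leaves reward $0$, and define the remaining rewards by the martingale identity. From any non-jackpot state, the probability of a later jackpot is at most $4\delta$, so its reward is at most $4$. Add one arm of constant reward $4$. The best final reward is then $1/\delta$ if a jackpot has occurred, and $4$ otherwise.

Up to the first jackpot, policies for the two problems are the same. We may generate a run of the prize game first and toss the jackpot coins afterwards. If the run has prizes $w_1,w_2,\dots$ with sum $w\le4J$, the probability of a jackpot is
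\[
1-\prod_j(1-\delta w_j)\in[\delta w-8\delta^2J^2,\ \delta w].
\]
Thus $\OPT(C)\le4+A$. Since $A\le4J$, also $\OPT(C)\ge4+(1-4\delta)(A-8\delta J^2)\ge4+A-24/J$.
\end{proof}

\subsection{The construction}

Let the cubic graph have vertices $1,\dots,n$ and $m=3n/2$ edges. Set
\[
\sigma=\eta/4000,\qquad\lambda=\sigma/n,\qquad q=16\lambda,\qquad N=n+4m=7n,\qquad C=6n(N+1),
\]
\[
\alpha_v=v(N+1),\qquad\beta_v=(2n+1-v)(N+1).
\]
Then $N<\alpha_1<\dots<\alpha_n<\beta_n<\dots<\beta_1$, and any two of the $\alpha$'s and $\beta$'s differ by more than $N$. Also $qm=24\sigma$, $\lambda N=7\sigma$ and $C-N-\beta_1>C/2$. The prize game has the following $J=n+m+1$ arms, each with $O(C)$ states.

\begin{itemize}
\item The \emph{default arm} is a path of $C$ plays. Play number $C-N$ pays $3$, and each of the last $N$ plays pays $\lambda$.
\item For each vertex $v$ there is a \emph{vertex arm}. Its first play, called its \emph{probe}, reveals a fair bit $x_v$. If $x_v=0$, the arm ends. If $x_v=1$, it has either $C-N-\beta_v$ further plays (it is \emph{short}) or $C-N-\alpha_v$ further plays (it is \emph{long}), each with probability $1/2$. The last of these pays $2$. The length is revealed only when the shorter length is reached.
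\item For each edge there is an \emph{edge arm}. Its first four plays are its \emph{probe}. The fourth reveals whether the edge is \emph{active}, which has probability $q$. An inactive arm ends. An active arm also reveals a \emph{label} $a$, which is a uniformly random endpoint of the edge. It then pays $1$ on its $\alpha_a$th further play and $1$ on its $\beta_a$th further play.
\end{itemize}

All the probes together take $N$ plays. A vertex arm or the default arm needs more than $C/2$ plays to pay anything, so at most one of these arms pays.

The default arm puts a price $\lambda$ on each probing play. An active edge gains $1/2$ over the default prize when it is paired with the vertex arm of its label. So probing a vertex helps to decide whether its edges are worth probing. The next proof shows that one probed endpoint per edge gives all of this benefit.

\begin{lemma}\label{lem:gadget}
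Let $A_0=3+\lambda(N+m-\vc)$. Then $A_0-204\sigma^2\le A\le A_0+1320\sigma^2$.
\end{lemma}

\begin{proof}[Proof of the lower bound]
Probe a minimum vertex cover $S$. Let $D$ be the set of edges all of whose endpoints in $S$ have bit $1$. Probe the edges of $D$ one at a time until one is active.

If none is active, spend the remaining budget on the default arm and earn $3+\lambda(N-|S|-4|D|)$. Otherwise let $a$ be the label of the active edge, and probe $a$ if it has not been probed. If $x_a=0$, play the default arm and earn at least $3$. If $x_a=1$, finish vertex arm $a$ and then play the active edge arm. This earns at least $4$ if arm $a$ is short and at least $3$ if it is long.

Given the bits, no edge of $D$ is active with probability at least $1-qm$. Each edge of $D$ is the first active one with probability at least $q(1-qm)$. If this edge is $uv$, the expected prize is at least $3+(x_u+x_v)/4$. Since $q/4=4\lambda$,
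\[
A\ge3+(1-qm)\,\lambda\,\E\Big[N-|S|+4\sum_{uv\in D}(x_u+x_v-1)\Big].
\]
An edge in $D$ has an endpoint with bit $1$, so $x_u+x_v-1=x_ux_v$. An edge outside $D$ has $x_ux_v=0$. As $\E[4x_ux_v]=1$, the expectation equals $N-\vc+m$. Finally, $qm\,\lambda(N+m)=204\sigma^2$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Fix an optimal deterministic policy. For given bits $x$, consider its run when all edges are inactive. The \emph{opening} is the longest initial segment of that run with at most $N$ plays of non-default arms. It reveals no vertex length, so it depends only on $x$.

Let $S$ and $D$ be the sets of vertices and edges whose probes are completed in the opening, and let $t=|S|+4|D|\le N$. The real run follows the opening until an edge of $D$ is found active. Condition on $x$.

\emph{Case A: no edge of $D$ is active.} If the opening is the whole run, only the default arm can pay, and it pays at most $3+\lambda(N-t)$. Otherwise the run has more than $N$ non-default plays, and the default arm pays nothing. The vertex arms then pay at most $2$, and the edge arms pay at most $2qm\le1$ in conditional expectation. Either way, the conditional expected prize is at most $3+\lambda(N-t)$.

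\emph{Case B: edge $e\in D$ is the first found active, and its label is $a$.} For each $e$ and each endpoint $a$, this event has probability at most $q/2$. The other edge arms pay at most $2qm$ in conditional expectation. We claim that $e$, the vertex arms and the default arm together pay at most $3+\lambda N+x_a/2$ in conditional expectation.

To see this, condition also on the outcomes of all edge arms, so that only the vertex lengths are random. No length is revealed until some vertex arm has received more than $C/2$ plays. So whether there is such an arm, and which one it is, do not depend on the lengths.

If there is no such arm, no vertex arm pays. The default arm and $e$ cannot both pay, because $C-N+\alpha_a>C$. The total is then at most $3+\lambda N$.

Otherwise let $b$ be that vertex. Then $x_b=1$, and the default arm and the other vertex arms pay nothing. There are three possibilities.
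\begin{itemize}
\item Arm $b$ is not finished. The total is at most $2$.
\item Arm $b$ is long and is finished. Then $e$ receives at most $N+\alpha_b$ plays, so the total is at most $2+\one[a\le b]$.
\item Arm $b$ is short and is finished. Then $e$ receives at most $N+\beta_b$ plays, so the total is at most $3+\one[a\ge b]$.
\end{itemize}
Averaging over the two lengths gives at most $3+\one[a=b]/2\le3+x_a/2$. This proves the claim.

Combine the two cases, using $3\le3+\lambda(N-t)$ in Case B, and average over $x$:
\begin{align*}
A&\le\E\Big[3+\lambda(N-t)+q\sum_{uv\in D}\Big(\frac{x_u+x_v}4+\lambda N+2qm\Big)\Big]\\
&\le3+\lambda\,\E\Big[N-|S|+4\sum_{uv\in D}(x_u+x_v-1)\Big]+1320\sigma^2.
\end{align*}
Every edge satisfies
\[
4\cdot\one[uv\in D]\,(x_u+x_v-1)\le4x_ux_v.
\]
Condition on everything observed in the opening. This determines $S$ and $D$, and the bits outside $S$ remain independent and fair. For an edge with no endpoint in $S$, the left side has conditional mean $0$ and the right side has conditional mean $1$. Let $\nu(S)$ be the number of such edges. Then
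\[
\E\Big[4\sum_{uv\in D}(x_u+x_v-1)\Big]\le m-\E\,\nu(S).
\]
Adding one endpoint of each such edge to $S$ gives a vertex cover, so $|S|+\nu(S)\ge\vc$. Hence $A\le A_0+1320\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply Lemma~\ref{lem:prize} to this game, and put $V=7+\lambda(N+m-k)\le8$. By Lemma~\ref{lem:gadget},
\begin{align*}
\vc\le k&\ \Longrightarrow\ \OPT(C)\ge V-204\sigma^2-24/J,\\
\vc\ge k+\eta n&\ \Longrightarrow\ \OPT(C)\le V-\sigma\eta+1320\sigma^2.
\end{align*}
Since $1524\sigma^2<0.4\,\sigma\eta$, the two bounds differ by at least $\sigma\eta/2$ for all large $n$. Also $\OPT(C)\le8$. So with $\varepsilon_0=\sigma\eta/64$, an approximation within a factor $1-\varepsilon_0$ distinguishes the two cases.

The rewards are at most $J^3$. The value of a polynomial-time policy can therefore be estimated within $\sigma\eta/16$, with high probability, from polynomially many simulated runs. A polynomial-time policy of value at least $(1-\varepsilon_0)\OPT(C)$ would thus put the gap problem in BPP.
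\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} P.~Berman and M.~Karpinski. On some tighter inapproximability results. \emph{ICALP}, 1999.

\bibitem{EHLM} H.~Esfandiari, M.~Hajiaghayi, V.~Liaghat and M.~Monemizadeh. Prophet secretary. \emph{SIAM J. Discrete Math.} 31(3), 2017.

\bibitem{Git} J.~C.~Gittins. Bandit processes and dynamic allocation indices. \emph{J. Roy. Statist. Soc. B} 41(2), 1979.

\bibitem{GKN} A.~Goel, S.~Khanna and B.~Null. The ratio index for budgeted learning, with applications. \emph{SODA}, 2009.

\bibitem{G26} S.~Guha. Budgeted Bayesian bandits for future utilization. arXiv:2610.24156, 2026.

\bibitem{GM08} S.~Guha and K.~Munagala. Sequential design of experiments via linear programming. arXiv:0805.2630, 2008. Preliminary versions in \emph{SODA} 2007 and \emph{STOC} 2007.

\bibitem{GM13} S.~Guha and K.~Munagala. Approximation algorithms for Bayesian multi-armed bandit problems. arXiv:1306.3525, 2013.

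\bibitem{Ma} W.~Ma. Improvements and generalizations of stochastic knapsack and Markovian bandits approximation algorithms. \emph{Math. Oper. Res.} 43(3), 2018.

\bibitem{MLG} O.~Madani, D.~Lizotte and R.~Greiner. Active model selection. \emph{UAI}, 2004.

\bibitem{Web} R.~Weber. On the Gittins index for multiarmed bandits. \emph{Ann. Appl. Probab.} 2(4), 1992.

\bibitem{XHC} Q.~Xie, Y.~He and N.~Cao. Efficient cost-aware LLM evaluation via Bayesian bandit Gittins indices. arXiv:2609.25645, 2026.

\end{thebibliography}
\end{document}
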